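\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\pd}{\partial}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\llangle}{\langle\kern-2pt\langle}
\newcommand{\rrangle}{\rangle\kern-2pt\rangle}
\newcommand{\Nov}{\llangle T\rrangle}
\newcommand{\LHD}{\Lambda_0\llangle H\rrangle_\Delta}
\newcommand{\hz}{\widehat{z}}
\newcommand{\ks}{\mathfrak{ks}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Jac}{Jac}
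\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\title[Toric mirror symmetry without semiprojectivity]{Jacobian rings and closed-string mirror symmetry for toric varieties without semiprojectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smith proved that the generalised Jacobian rings of a semiprojective toric manifold are free over the Novikov ring, and deduced closed-string mirror symmetry. We extend freeness and mirror symmetry to every smooth polarised toric variety in which rational curves cannot escape to infinity, and we classify these varieties. Their Stanley--Reisner rings need not be Cohen--Macaulay and they may have odd cohomology, so the Jacobian ring has to be replaced by Koszul homology. We show that all of this homology is free, using a rigidity theorem which holds over any ground ring and needs no closure of ideals. For a superpotential built from Seidel elements, it is isomorphic as a ring to quantum cohomology.
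\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Overview}\label{sscOverview}

Closed-string mirror symmetry describes the quantum cohomology of a toric variety as the Jacobian ring of a superpotential. For the toric manifold defined by a Delzant polyhedron $\Delta$ with a vertex, Smith \cite{Smith} reduced this description to commutative algebra. He attaches to $\Delta$ a complete algebra $\LHD$ over the Novikov ring $\Lambda_0$, with an element $z_j$ for each facet normal $\nu_j$. His main theorem says that, over a ground field, the \emph{generalised Jacobian ring}
\begin{equation}\label{eqSmith}
\LHD\Big/\clos\Big(\sum_j\nu_j\hz_j\Big)
\end{equation}
is a free $\Lambda_0$-module whenever each $\hz_j$ agrees with $z_j$ to leading order. Here $\clos$ is the $T$-adic closure.

These manifolds are semiprojective, so their fans have convex support. Convexity makes the Stanley--Reisner ring Cohen--Macaulay, and this is what drives the proof. But quantum cohomology exists for many other toric varieties, for instance for all smooth ones which are projective over a quasi-affine variety. Every simplicial complex occurs among these. The purpose of this paper is to treat the whole class on which quantum cohomology is defined.

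Let $X$ be a smooth complex toric variety of dimension $n$, with torus $\TT$, cocharacter lattice $A$ and fan $\Sigma$. Let $\nu_1,\dots,\nu_N\in A$ be the primitive ray generators, $D_j$ the toric divisors and $H_j$ their classes. Fix a commutative ground ring $\kk$. For a $\kk$-module $V$ put
\[
V\Nov=\Big\{\sum_{i=1}^\infty v_iT^{l_i}: v_i\in V,\ l_i\in\R_{\geq0},\ l_i\to\infty\Big\}.
\]
Thus $\Lambda_0=\kk\Nov$, and $\Lambda_+$ denotes the ideal of series without constant term. The Stanley--Reisner ring is
\[
SR=\kk[Z_1,\dots,Z_N]/(Z_{j_1}\cdots Z_{j_k}:D_{j_1}\cap\dots\cap D_{j_k}=\emptyset).
\]
It is a module over $P=\Sym_\kk(A^*\otimes\kk)$, with $m\in A^*$ acting as $u_m=\sum_j\ip{m}{\nu_j}Z_j$.

For $\nu$ in the support $|\Sigma|$, let $\Psi(\nu)\in\R_{\geq0}^N$ be the unique vector supported on a cone of $\Sigma$ with $\nu=\sum_j\Psi(\nu)_j\nu_j$. Fix $\lambda\in\R^N$, and write $\omega=\sum_j\lambda_jH_j$ and $\phi(\nu)=\lambda\cdot\Psi(\nu)$.

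\begin{defn}
A \emph{convex decomposition} of $\Sigma$ is a finite set $\cP$ of convex cones, possibly containing lines, such that:
\begin{itemize}
\item each is a union of cones of $\Sigma$, and together they cover $|\Sigma|$;
\item every face of a member is a member, and any two members meet in a face of both.
\end{itemize}
It is \emph{polarised} by $\omega$ if, on each $C\in\cP$, the function $\phi$ is convex and its domains of linearity are exactly the maximal cones of $\Sigma$ in $C$.
\end{defn}

A convex decomposition determines a proper toric morphism $\pi:X\to Y$, the fan of $Y$ being $\cP$ modulo the common lineality space of its cones. For a polarised decomposition, let $\cR$ consist of the sums $\sum c_\nu z^\nu$ over $\nu\in|\Sigma|\cap A$, with $c_\nu\in\Lambda_0$ tending to zero. Multiply them by the rule
\begin{equation}\label{eqProduct}
z^\nu z^{\nu'}=\begin{cases}T^{\phi(\nu)+\phi(\nu')-\phi(\nu+\nu')}z^{\nu+\nu'}&\text{if some $C\in\cP$ contains $\nu$ and $\nu'$,}\\0&\text{otherwise.}\end{cases}
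\end{equation}
Put $z_j=z^{\nu_j}$. The reduction of $\cR$ modulo $\Lambda_+$ is $SR$, with $z_j$ corresponding to $Z_j$. If $\Sigma$ is the normal fan of $\Delta$ and $\cP$ is the set of faces of $|\Sigma|$, then $\cR=\LHD$.

An element $\alpha\in A\otimes\cR$ has components $\alpha_m\in\cR$ for $m\in A^*$, which generate an ideal $(\alpha)$. The main example is $\diff W=\sum c_\nu\,\nu\otimes z^\nu$, for $W=\sum c_\nu z^\nu$. Let $\cP^\cap$ be the set of intersections of one or more maximal cones of $\cP$.

\begin{defn}
The element $\alpha$ is \emph{adapted} if, whenever $C\in\cP^\cap$ and $m$ vanishes on $C$, no monomial $z^\nu$ with $\nu\in C$ occurs in $\alpha_m$. The \emph{derived Jacobian ring} $\Jac_*(\alpha)$ is the homology of the Koszul algebra $\cR\otimes\bigwedge^*A^*$, with differential $m\mapsto\alpha_m$. In particular $\Jac_0(\alpha)=\cR/(\alpha)$.
\end{defn}

Every $\diff W$ is adapted. In Smith's setting $\cP^\cap$ consists of one full-dimensional cone, so \emph{every} $\alpha$ is adapted. Our main result is algebraic.

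\begin{mthm}\label{Theorem1}
Let $\cP$ be a polarised decomposition of any smooth fan, and let $\kk$ be any commutative ring. Suppose that $\alpha$ is adapted and that $\alpha=\sum_j\nu_jz_j$ modulo $\Lambda_+$. Then there is an isomorphism of $\Lambda_0$-modules
\[
\Phi:\cR\to SR\Nov,
\]
equal to the identity modulo $\Lambda_+$, which carries multiplication by $\alpha_m$ to multiplication by $u_m$ for all $m\in A^*$. Consequently the ideal $(\alpha)$ is closed, and
\[
\Jac_q(\alpha)\cong\Tor_q^P(SR,\kk)\Nov\quad\text{for all $q$.}
\]
If $\kk$ is a field then each $\Jac_q(\alpha)$ is a free $\Lambda_0$-module, and their ranks add up to $\dim H^*(X;\kk)$.
\end{mthm}

The components of $\alpha$ need not form a regular sequence. Instead we cover $\Sigma$ by the convex cones in $\cP^\cap$, on each of which $\cR$ is a free module over a suitable ring of power series, and build $\Phi$ one cone at a time. In the semiprojective case the theorem sharpens Smith's results as follows.

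\begin{mcor}\label{corSemiproj}
Let $\Delta$ be a Delzant polyhedron with $r\geq1$ vertices, let $\kk$ be any commutative ring, and let $\hz_j=z_j$ modulo $\Lambda_+$. Then $\LHD$ is free of rank $r$ over $P\Nov$, acting through $\sum_j\nu_j\hz_j$. The closure in \eqref{eqSmith} may be omitted, and the quotient is free of rank $r$ over $\Lambda_0$. In particular, for $\kk=\C$ the Kodaira--Spencer map of Fukaya--Oh--Ohta--Ono is an isomorphism onto the quotient by the Jacobian ideal itself.
\end{mcor}

We now turn to geometry. Call $X$ \emph{confined} if, for each compact $K\subset X$ and each $\beta\in H_2(X;\Z)$, the genus-zero stable maps of class $\beta$ which meet $K$ all lie in some compact subset of $X$. This is necessary for the evaluation maps in the definition of the quantum product to be proper. It is implied by the condition that Smith imposes in \cite[Section 4.1]{Smith} in order to define quantum cohomology. The next result shows that the framework of Theorem~\ref{Theorem1} is exactly the one that is needed.

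\begin{mthm}\label{thmConfined}
A smooth toric variety $X$ is confined if and only if its fan has a convex decomposition for which $\pi:X\to Y$ contracts every rational curve. In that case there is a canonical such decomposition, and it is polarised by every real divisor class which is positive on rational curves.
\end{mthm}

Our main geometric result is closed-string mirror symmetry for all of these varieties.

\begin{mthm}\label{thmMirror}
Let $X$ be a confined smooth toric variety, with its canonical decomposition. Let $\omega=\sum_j\lambda_jH_j$ be positive on rational curves, and take $\kk=\C$. There is a superpotential $W=W_1+\dots+W_N$ in $\cR$, with $W_j=z_j$ modulo $\Lambda_+$ and $\diff W=\sum_j\nu_jW_j$, and there are isomorphisms of $\Lambda_0$-algebras
\[
QH^*_\TT(X;\Lambda_0)\xrightarrow{\ \cong\ }\cR
\qquad\text{and}\qquad
\ks:QH^*(X;\Lambda_0)\xrightarrow{\ \cong\ }\Jac_*(\diff W),
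\]
both sending $H_j$ to $W_j$. If $c_1(X)$ is positive on rational curves then $\diff W=\sum_j\nu_jz_j$.

The same statements hold for any polarised decomposition of any smooth fan, if only the curves contracted by $\pi$ are counted.
\end{mthm}

The map $\ks$ sends odd classes to odd Koszul homology. The ordinary Jacobian ring $\Jac_0(\diff W)$ corresponds to the part of $H^*(X)$ spanned by products of divisors.

\begin{rmk}
Quantum cohomology is defined here by algebraic Gromov--Witten theory, and $W$ is defined by Seidel elements. We do not construct a disc-counting potential on varieties which are not semiprojective. Theorem~\ref{Theorem1} does not depend on this choice: it applies to every $W$ with leading term $\sum_jz_j$.
\end{rmk}

\begin{ex}\label{Example}
Let $X$ be the blow-up of $\C^3\setminus\{0\}$ along the third coordinate axis. Its rays are
\[
\nu_1=e_1,\qquad\nu_2=e_1+e_2,\qquad\nu_3=e_2,\qquad\nu_4=e_3.
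\]
The support of the fan is the boundary of the positive octant, and $\cP$ consists of the proper faces of the octant. The variety is confined and has no torus-fixed point. With all $\lambda_j=1$ we have $z_1z_3=Tz_2$ and $z_2z_4=0$. The exceptional curves have Chern number $1$, so
\[
\diff W=(z_1+z_2,\ z_2+z_3,\ z_4).
\]
Let $E$ and $\eta$ be the classes of the Koszul cycles $z_2$ and $z_2\otimes e_3^*$. Modulo $\Lambda_+$, the elements $1,E,\eta,E\eta$ form a basis of the Koszul homology of the complete intersection $\C[Z_1,\dots,Z_4]/(Z_1Z_3,Z_2Z_4)$. By Theorem~\ref{Theorem1} they form a $\Lambda_0$-basis of $\Jac_*(\diff W)$. Hence
\[
QH^*(X;\Lambda_0)\cong\Lambda_0[E,\eta]/(E^2-TE,\ \eta^2),
\]
where $\eta$ is an odd class, of degree $3$.

If we replace $z_4$ by $z_4-T$ then the resulting $\alpha$ is not adapted, and $\cR/(\alpha)=\Lambda_0[E]/(E^2-TE,TE)$ has torsion.
\end{ex}

The failure at the end of this example is typical. We show in Proposition~\ref{propConverse} that, among confined varieties, freeness holds for \emph{all} choices of the $\hz_j$ only when $|\Sigma|$ is convex. So a condition such as adaptedness is unavoidable as soon as one leaves the semiprojective class.

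\subsection{Structure of the paper}

Section~\ref{secks} contains the geometry. We prove Theorem~\ref{thmConfined} in Section~\ref{sscCones}, record the basic properties of $\cR$ in Section~\ref{sscRing}, and prove Theorem~\ref{thmMirror} in Sections~\ref{sscOutline}--\ref{sscOdd}. Section~\ref{secProof} proves Theorem~\ref{Theorem1} and Corollary~\ref{corSemiproj}. It depends only on Section~\ref{sscRing} and the notation of Section~\ref{sscBG}. Section~\ref{secFurther} gives the converse just mentioned, extends Theorem~\ref{Theorem1} to singular fans and to other leading terms, and comments on coefficients.

\subsection{Mirror symmetry motivation}

One may picture $\cR$ as the ring of functions on a reducible mirror. It has one component, of dimension $\dim C$, for each maximal cone $C$ of $\cP$, and the components are glued along toric strata. An element of $A\otimes\cR$ is a logarithmic one-form. It is adapted when its restriction to each intersection of components involves only the torus coordinates of that intersection. Because the mirror is reducible and may have dimension less than $n$, the equations $\diff W=0$ can have excess intersection. Theorem~\ref{thmMirror} says that this excess accounts exactly for the cohomology of $X$ which does not come from divisors.

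\subsection{Relation to other works}

The Jacobian description of toric quantum cohomology goes back to Batyrev \cite{Batyrev} and Givental \cite{Givental}. McDuff--Tolman \cite{MT} approached it through Seidel elements. Fukaya--Oh--Ohta--Ono \cite{FOOO} proved it for all compact toric manifolds using discs, and Smith \cite{Smith} extended their theorem to the semiprojective case. For semiprojective toric manifolds, Iritani \cite{IritaniShift,IritaniBig} computed big equivariant quantum cohomology by means of shift operators, and Coates--Corti--Iritani--Tseng \cite{CCIT} treated stacks. Ritter--\v Zivanovi\'c \cite{RZ} gave presentations of quantum and symplectic cohomology for semiprojective toric manifolds in the Fano and Calabi--Yau cases. In all of these presentations the fan has convex support.

We use Iritani's theory as an input on each convex piece. The equivariant part of Theorem~\ref{thmMirror} for a single piece is essentially his, and the link between Seidel elements and the terms of the potential appears in Gonz\'alez--Iritani \cite{GI}. What is new in that theorem is the gluing of the pieces and the passage to ordinary cohomology, which is no longer a quotient of equivariant cohomology.

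The classical limit is known. The ring $H^*(X;\C)$ is the Koszul homology of $SR$ by work of Franz \cite{Franz06,Franz21}, and Weber \cite{Weber} related this to the weight filtration. Our construction of $\Phi$ borrows the idea of lifting maps cone by cone from the theory of flabby sheaves with free stalks on fans \cite{BBFK,BL}. The convexity argument in Theorem~\ref{thmConfined} is of the local-to-global kind introduced by Tietze \cite{Tietze}. Finally, over a field, the closedness assertion of Corollary~\ref{corSemiproj} could also be extracted from general results of formal geometry \cite[Section 7.3]{Bosch}.

\section{The Kodaira--Spencer map}\label{secks}

\subsection{Toric geometry background}\label{sscBG}

We write $O_\sigma$ for the orbit of $\sigma\in\Sigma$, and $j\in\sigma$ to mean $\nu_j\in\sigma$. For $C\in\cP$, let $\Sigma_C$ be the fan of cones of $\Sigma$ lying in $C$, and let $A_C$ be the intersection of $A$ with the span of $C$. The open toric subvariety $X_C\subset X$ with fan $\Sigma_C$ is the preimage of the affine chart $\Spec\C[C^\vee\cap A^*]$ of $Y$. It is the product of a torus with the toric variety $X'_C$ defined by $\Sigma_C$ in the lattice $A_C$.

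For a maximal cone $\sigma$ of $\Sigma_C$, let $\phi_\sigma$ be the linear function on the span of $C$ which agrees with $\phi$ on $\sigma$. The polarisation condition on $C$ says that
\begin{equation}\label{eqConvex}
\phi_\sigma\leq\phi\text{ on $C$, with equality only on $\sigma$.}
\end{equation}
We use the following standard facts \cite[Chapters 6 and 7]{CLS}. Condition \eqref{eqConvex} holds for all $\sigma$ if and only if $\omega$ is positive on the complete invariant curves of $X'_C$. In that case $X'_C$ is semiprojective with a fixed point, and each of its effective curve classes is a non-negative combination of the classes of these invariant curves.

We record the class of a curve by its vector $d\in\Z^N$ of intersection numbers with the $D_j$. Then $\sum_jd_j\nu_j=0$, the area is $\lambda\cdot d$, and the Chern number is $|d|=\sum_jd_j$. For a polarised decomposition, contracted curves have positive area, and only finitely many of their classes have area below a given bound.

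For $p\in|\Sigma|$, let $V_p$ be the tangent cone of $|\Sigma|$ at $p$, so that $|\Sigma|$ coincides with $p+V_p$ near $p$. If $p$ is in the relative interior of $\sigma$ then
\[
V_p=V_\sigma:=\bigcup_{\tau\supset\sigma}(\tau+\R\sigma).
\]
For $x\in O_\sigma$ and $w\in A$, the limit of $t^w\cdot x$ as $t\to0$ exists in $X$ if and only if $w\in V_\sigma$. It then lies in $O_\tau$, where $\tau$ is the cone whose relative interior contains $p+\eps w$ for small $\eps>0$. This is the usual description of limits, applied to the toric variety $\overline{O}_\sigma$.

\subsection{The cones $C$}\label{sscCones}

In this subsection we prove Theorem~\ref{thmConfined}. If $\pi$ contracts all rational curves, then a stable map meeting $K$ lies in the compact set $\pi^{-1}(\pi(K))$, so $X$ is confined. From now on in this subsection we assume that $X$ is confined.

\begin{lem}\label{lemSameCone}
If the image of $f:\PP^1\to X$ meets $O_\sigma$ and $O_\tau$ then $V_\sigma=V_\tau$.
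\end{lem}
\begin{proof}
Let $x\in O_\sigma$ and $y\in O_\tau$ be in the image, and let $w\in V_\sigma\cap A$. The set $\{t^w\cdot x:0<|t|\leq1\}$ has compact closure in $X$, and the translates $t^w\cdot f$ are homologous. Hence $t^w\cdot y$ stays in a compact subset of $X$ as $t\to0$. Its limit in a completion of $X$ therefore lies in $X$, so $w\in V_\tau$. By symmetry $V_\sigma$ and $V_\tau$ have the same lattice points. Both are finite unions of rational cones, so they are equal.
\end{proof}

\begin{lem}\label{lemLineality}
The set $L_p=V_p\cap(-V_p)$ is a linear subspace, and $V_p+L_p=V_p$.
\end{lem}
\begin{proof}
Let $p$ be in the relative interior of $\sigma$, and let $w\in L_p\cap A$. For $x\in O_\sigma$, the map $t\mapsto t^w\cdot x$ extends to $\PP^1$. Its image meets $O_\tau$, where $\tau$ has $p+\eps w$ in its relative interior. By Lemma~\ref{lemSameCone} we have $V_p=V_\tau$. This set is invariant under translation by the span of $\tau$, which contains $w$.

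The set $L_p$ is a finite union of rational cones, so its span is spanned by its lattice points. Thus $V_p$ is invariant under the span of $L_p$. It follows that this span is contained in $V_p$, and so equals $L_p$.
\end{proof}

For $q\in|\Sigma|$ near $p$ we have
\begin{equation}\label{eqLocal}
V_q=V_p\iff q-p\in L_p.
\end{equation}
The implication from right to left follows from Lemma~\ref{lemLineality}. For the other, note that $\pm(q-p)\in V_q$, because $p+V_p$ is a cone with apex $p$.

Define the \emph{strata} of $|\Sigma|$ to be the connected components of the level sets of $p\mapsto V_p$. Each is a union of relative interiors of cones of $\Sigma$. Since $p\in L_p$, it follows from \eqref{eqLocal} that the stratum through $p$ is an open subset of $L_p$. It also follows that $V_p$ is locally constant along any open segment contained in $|\Sigma|$. Hence:
\begin{equation}\label{eqStratum}
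\text{every relatively open convex subset of $|\Sigma|$ lies in one stratum.}
\end{equation}

\begin{lem}\label{lemStrata}
The closures of the strata form a convex decomposition of $\Sigma$.
\end{lem}
\begin{proof}
We first show that a stratum $U$ is convex. It is open and connected in a linear space $L$, so it suffices to show that $[a,c]\subset U$ whenever $[a,b]$ and $[b,c]$ lie in $U$. Put $c_t=(1-t)b+tc$. The set of $t\in[0,1]$ with $[a,c_t]\subset U$ is open and contains $0$. If $t$ is in its closure then $[a,c_t]\subset|\Sigma|$, because $|\Sigma|$ is closed. By \eqref{eqStratum} the interior of this segment lies in one stratum. That stratum is $U$, since $U$ contains the points of $L$ near $a$. So the set is also closed, and it contains $1$.

Thus $C=\overline U$ is a convex polyhedral cone with relative interior $U$, and it is a union of cones of $\Sigma$. We claim that any stratum $U'$ which meets $C$ lies in $C$. Take $q\in U'\cap C$ and $p\in U$. For small $\eps>0$ the point $q+\eps(p-q)$ is in $U$. Near $q$, small translations in $L_q$ preserve $|\Sigma|$ and its tangent cones. So $q+\eps(p-q)+w$ is in $U$ for all small $w\in L_q$. Letting $\eps\to0$ gives $q+w\in C$. Therefore $U'\cap C$ is open and closed in $U'$, which proves the claim.

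Each stratum in $C$ is relatively open and convex, so it lies in the relative interior of one face of $C$. Conversely, the relative interior of each face lies in one stratum by \eqref{eqStratum}. The strata in $C$ are therefore exactly the relative interiors of its faces.

Finally, let $C$ and $C'$ be closures of strata. The relative interior of $C\cap C'$ lies in a stratum $U''$. By the claim, $U''$ is contained in both $C$ and $C'$. So $C\cap C'=\overline{U''}$ is a face of both.
\end{proof}

We call this the \emph{canonical decomposition}. It depends only on $|\Sigma|$.

\begin{proof}[Proof of Theorem~\ref{thmConfined}]
Let $f:\PP^1\to X$ send its generic point to $O_\sigma$. Any orbit $O_\tau$ which it meets has $\sigma\subset\tau$, and $V_\sigma=V_\tau$ by Lemma~\ref{lemSameCone}. The union of the relative interiors of $\sigma$ and $\tau$ is connected, so it lies in one stratum. If $C$ is the closure of the stratum containing the relative interior of $\sigma$, it follows that $f$ lands in $X_C$. Then $\pi\circ f$ maps to an affine variety and is constant. The assertion about polarisations follows from Section~\ref{sscBG}.
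\end{proof}

\subsection{The ring $\cR$}\label{sscRing}

From now on $\cP$ is any polarised decomposition. Let $\cR_C$ and $SR_C$ be the rings defined by $\Sigma_C$. Let $\rho_C$ be the \emph{restriction} map on $\cR$ or $SR$, which deletes the monomials outside $C$.

The map $\rho_C$ respects \eqref{eqProduct}. Indeed, if $\nu,\nu'\in C'$ and $\nu+\nu'\in C$, then $\nu$ and $\nu'$ lie in the face $C\cap C'$ of $C'$. Each $\cR_C$ is a completed monoid ring, and $\cR$ embeds in their product. So $\cR$ is a commutative associative algebra.

We identify $\cR$ with $SR\Nov$ as a $\Lambda_0$-module by $z^\nu\mapsto Z^{\Psi(\nu)}$. This identification commutes with restrictions.

\begin{lem}\label{lemGap}
For some $\eps>0$ the products on $\cR$ and $SR\Nov$ agree modulo $T^\eps$.
\end{lem}
\begin{proof}
Let $\nu,\nu'\in C$, and choose a maximal cone $\sigma$ of $\Sigma_C$ containing $\nu+\nu'$. The exponent in \eqref{eqProduct} is $(\phi-\phi_\sigma)(\nu)+(\phi-\phi_\sigma)(\nu')$. By \eqref{eqConvex} it vanishes exactly when $\nu$ and $\nu'$ lie in a common cone of $\Sigma$. It is a non-negative integer combination of the numbers $(\phi-\phi_\sigma)(\nu_j)\geq0$ with $\nu_j\in C$. Take $\eps$ at most the least positive such number, over all $C$ and $\sigma$.
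\end{proof}

\begin{lem}\label{lemGlue}
Let $\mathcal Q\subset\cP$ be closed under intersection. Any family $f_C\in SR_C\Nov$, for $C\in\mathcal Q$, which is compatible with restriction comes from a unique $f\in SR\Nov$ supported on the union of $\mathcal Q$. If every $f_C$ is divisible by $T^\eps$ then so is $f$.
\end{lem}
\begin{proof}
Among the cones of $\mathcal Q$ containing a given $\nu$ there is a smallest one. So the coefficient of $z^\nu$ in $f_C$ is the same for all $C\in\mathcal Q$ containing $\nu$.
\end{proof}

\begin{lem}\label{lemNak}
\begin{enumerate}[(a)]
\item The functor $V\mapsto V\Nov$ is exact.
\item A $\Lambda_0$-linear map $F:V\Nov\to V'\Nov$ which agrees modulo $T^\eps$, for some $\eps>0$, with an isomorphism $F_0:V\to V'$ is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), lift series coefficient by coefficient. For (b), write $F_0^{-1}F=1-T^\eps G$, and invert this by the geometric series.
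\end{proof}

\subsection{Outline}\label{sscOutline}

For the rest of Section~\ref{secks} we take $\kk=\C$. Let $\cM_d$ be the stack of three-pointed genus-zero stable maps to $X$ of class $d$ which are contracted by $\pi$. A connected complete curve is contracted exactly when it lies in some $X_C$. This is an open condition, so $\cM_d$ has the usual $\TT$-equivariant virtual class. Each $X_C$ is projective over its chart of $Y$. Hence $\cM_d$ is proper over $Y$, and the evaluation maps to $X$ are proper. Define
\[
a*_db=\ev_{3*}\big(\ev_1^*a\cup\ev_2^*b\cap[\cM_d]^\vir\big),\qquad a*b=\sum_dT^{\lambda\cdot d}\,a*_db,
\]
using Poincar\'e duality between Borel--Moore homology and cohomology. This gives the products on
\[
QH^*(X;\Lambda_0)=H^*(X;\C)\Nov\quad\text{and}\quad QH^*_\TT(X;\Lambda_0)=H^*_\TT(X;\C)\Nov.
\]
For the canonical decomposition of a confined variety, all rational curves are counted.

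We identify $H_\TT^*(X;\C)$ with $SR$ \cite{BDP}, so that $H_j=Z_j$ and the equivariant parameters are the $u_m$. A contracted curve which meets $X_C$ lies in $X_C$. So each restriction $\rho_C$ preserves the products $*_d$.

The proof of Theorem~\ref{thmMirror} has three steps.
\begin{enumerate}[(i)]
\item Glue the Seidel elements of the $X_C$, to identify $\cR$ with $QH^*_\TT(X;\Lambda_0)$.
\item Show that the equivariant parameters correspond to $\diff W$.
\item Show that $QH^*(X;\Lambda_0)$, with its product, is the Koszul homology of $QH^*_\TT(X;\Lambda_0)$.
\end{enumerate}

\subsection{Seidel elements}

For $C\in\cP$ and $\nu\in C\cap A$, let
\[
E_\nu^C=\big(X_C\times(\C^2\setminus\{0\})\big)/\C^*,\qquad s\cdot(x,v)=(s^\nu\cdot x,s^{-1}v).
\]
This is an $X_C$-bundle over $\PP^1$, and it is projective over an affine variety \cite[Lemma 3.5]{IritaniShift}. Each $D_j$ sweeps out a divisor in it. The minimal section class has intersection numbers $-\Psi(\nu)$ with these divisors.

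Let $\cN^C_{\nu,d}$ be the stack of one-pointed genus-zero stable maps to $E_\nu^C$ which have degree one over $\PP^1$ and intersection numbers $d-\Psi(\nu)$. Let $\iota$ be the inclusion of a fibre. The \emph{Seidel element} is
\[
S_\nu^C=\sum_dT^{\lambda\cdot d}\,\iota^*\ev_*[\cN^C_{\nu,d}]^\vir\in H_\TT^*(X_C)\Nov=SR_C\Nov.
\]
For $\nu\notin C$ we put $S_\nu^C=0$. All of the spaces involved are products of the corresponding spaces for $X'_C$ with a torus. So $S^C_\nu$ is also the Seidel element of $X'_C$, and we can apply the results of Iritani, which we now state.

Suppose temporarily that $X=X'_C$ is semiprojective with a fixed point. We keep the Novikov variables $Q^d$, for effective $d$, and later substitute $Q^d=T^{\lambda\cdot d}$. Let $\mathcal H$ be the space of series in the $Q^d$ with coefficients in $SR[\hbar]$, and set
\[
\pd_jQ^d=d_jQ^d,\qquad\nabla_j=\hbar\pd_j+H_j*.
\]
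Let $\mathcal H_{\mathrm{loc}}$ be the space of series in the $Q^d$ whose coefficients consist of one rational function of $(u,\hbar)\in A_\C\times\C$ for each maximal cone $\sigma$. Restriction to fixed points embeds $\mathcal H$ in $\mathcal H_{\mathrm{loc}}$. Let $\Psi_\sigma(\nu)$ be the coordinate vector of $\nu$ in the basis $(\nu_j)_{j\in\sigma}$, extended by zeros. Then $H_j|_\sigma$ is the linear function $u\mapsto\Psi_\sigma(u)_j$. Define $\bS^0_\nu$ on $\mathcal H_{\mathrm{loc}}$ by
\begin{equation}\label{eqShift}
(\bS_\nu^0f)|_\sigma=Q^{\Psi(\nu)-\Psi_\sigma(\nu)}\prod_{j\in\sigma}\frac{\prod_{c\leq0}(H_j|_\sigma+c\hbar)}{\prod_{c\leq-\Psi_\sigma(\nu)_j}(H_j|_\sigma+c\hbar)}\cdot f|_\sigma(u-\hbar\nu,\hbar).
\end{equation}

\begin{prop}[{Iritani \cite[Proposition 2.2, Theorem 3.14, Corollary 3.16]{IritaniShift}, \cite[Section 2.3]{IritaniBig}}]\label{propIritani}
There are a map $M:\mathcal H\to\mathcal H_{\mathrm{loc}}$ and operators $\bS_\nu$ on $\mathcal H$, for $\nu\in|\Sigma|\cap A$, all linear over series in $Q$ and polynomials in $\hbar$, with the following properties.
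\begin{enumerate}[(a)]
\item $M$ is the inclusion modulo $Q$, and $M\nabla_j=(\hbar\pd_j+H_j)M$.
\item $M\bS_\nu=\bS_\nu^0M$.
\item $\bS_\nu\bS_{\nu'}=Q^{\Psi(\nu)+\Psi(\nu')-\Psi(\nu+\nu')}\bS_{\nu+\nu'}$.
\item At $\hbar=0$, the operator $\bS_\nu$ is quantum multiplication by the Seidel element $S_\nu$.
\end{enumerate}
\end{prop}

This is the case of zero bulk parameter in the cited papers, where $\hbar$ is called $z$. Part (a) combines the quantum differential equation with the divisor equation. In (d), Iritani's Seidel element is a two-point invariant with one insertion of the fibre class. Removing this insertion by the divisor equation gives our definition.

The exponent of $Q$ in \eqref{eqShift} vanishes exactly when $\nu\in\sigma$. So (a) and (b) give
\begin{equation}\label{eqLeading}
\bS_\nu1=\prod_{j}\prod_{c=0}^{\Psi(\nu)_j-1}(Z_j-c\hbar)\quad\text{modulo $Q$.}
\end{equation}
In particular $S_\nu=Z^{\Psi(\nu)}$ modulo $Q$.

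Return now to general $X$. By (c), (d) and Lemma~\ref{lemNak}, for each $C\in\cP$ the map
\[
\cS_C:\cR_C\to QH_\TT^*(X_C;\Lambda_0),\qquad z^\nu\mapsto S_\nu^C,
\]
is an isomorphism of algebras. It equals the identity modulo a positive power of $T$.

\begin{lem}\label{lemRestrict}
If $C'$ is a face of $C$ then $\rho_{C'}(S_\nu^C)=S_\nu^{C'}$ for all $\nu\in C\cap A$.
\end{lem}
\begin{proof}
Choose $m\in C^\vee\cap A^*$ with $C'=C\cap m^\perp$. The character $\chi^m$ is a regular function on $X_C$, and $X_{C'}$ is the locus where it is non-zero. On $E_\nu^C$ it defines a section of the pullback of $\mathcal O_{\PP^1}(-\ip{m}{\nu})$. Consider a stable map of degree one over $\PP^1$.

If $\nu\notin C'$ then $\ip{m}{\nu}>0$. The section therefore vanishes on the component which dominates $\PP^1$. It is constant on each tree of components in a fibre, so it vanishes on the whole curve. Thus the image of $\ev$ misses the open set $\{\chi^m\neq0\}$, and $\rho_{C'}(S_\nu^C)=0$.

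If $\nu\in C'$ then the section is a function, and is constant on the curve. So $\ev^{-1}(E_\nu^{C'})$ is the open substack $\cN^{C'}_{\nu,d}$. The result follows because virtual classes and proper pushforward commute with restriction to open sets.
\end{proof}

By Lemma~\ref{lemGlue}, the $\cS_C$ and their inverses glue. We obtain an isomorphism of algebras
\begin{equation}\label{eqSeidel}
\cS:\cR\xrightarrow{\ \cong\ }QH^*_\TT(X;\Lambda_0),
\end{equation}
which is the identity modulo $\Lambda_+$. This completes step (i).

\subsection{The superpotential}

Define $W_j=\cS^{-1}(H_j)$ and $W=\sum_jW_j$. Then $W_j=z_j$ modulo $\Lambda_+$.

\begin{lem}\label{lemExact}
We have $\diff W=\sum_j\nu_jW_j$, so that $\cS((\diff W)_m)=u_m$ for all $m$. If all non-constant contracted rational curves have positive Chern number then $\diff W=\sum_j\nu_jz_j$.
\end{lem}
\begin{proof}
Both equations can be checked after each restriction $\rho_C$. So we may assume that $X$ is semiprojective with a fixed point, and use the variables $Q^d$.

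Let $\cR^Q$ consist of series in the $Q^d$ whose coefficients are finite combinations of the $z^\nu$ over $\C[\hbar]$. Give it the product
\[
z^\nu z^{\nu'}=Q^{\Psi(\nu)+\Psi(\nu')-\Psi(\nu+\nu')}z^{\nu+\nu'}.
\]
It has derivations $\pd_j(Q^dz^\nu)=(d_j+\Psi(\nu)_j)Q^dz^\nu$. By Proposition~\ref{propIritani}(c), it acts on $\mathcal H$ with $z^\nu$ acting as $\bS_\nu$. By \eqref{eqLeading}, the map $\Theta:\cR^Q\to\mathcal H$ given by $f\mapsto f\cdot1$ is bijective. At $\hbar=0$ it reduces to $\cS$.

In \eqref{eqShift}, commuting with $\hbar\pd_j$ produces the factor $\hbar(\Psi(\nu)-\Psi_\sigma(\nu))_j$. Commuting with $H_j$ produces the factor $\hbar\Psi_\sigma(\nu)_j$. Since $M$ is injective, parts (a) and (b) of the proposition give
\[
[\nabla_j,\bS_\nu]=\hbar\Psi(\nu)_j\bS_\nu.
\]
Put $\widetilde W_j=\Theta^{-1}(H_j)$. Using $\nabla_j1=H_j$, we obtain
\[
\nabla_j\Theta(f)=\Theta(\hbar\pd_jf+f\widetilde W_j).
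\]
Taking $f=\widetilde W_i$ gives $H_j*H_i=\Theta(\hbar\pd_j\widetilde W_i+\widetilde W_i\widetilde W_j)$. The left-hand side is symmetric in $i$ and $j$, so $\pd_j\widetilde W_i=\pd_i\widetilde W_j$. At $\hbar=0$ this says that $\pd_jW_i=\pd_iW_j$.

Give $Z_j$ degree $1$, give $Q^d$ degree $|d|$, and give $z^\nu$ degree $|\Psi(\nu)|$. The virtual dimension formula shows that $\cS$ preserves degrees. Thus $W_j$ is homogeneous of degree $1$, which means that $\sum_i\pd_iW_j=W_j$. Therefore
\[
\pd_jW=\sum_i\pd_jW_i=\sum_i\pd_iW_j=W_j.
\]
Since $\sum_jd_j\nu_j=0$, the operator $\sum_j\nu_j\pd_j$ is $\diff$. This proves the first assertion.

For the second, a monomial $Q^dz^\nu$ of degree $1$ with $|d|>0$ must have $\nu=0$. So $W$ differs from $\sum_jz_j$ by a constant.
\end{proof}

\subsection{Odd classes}\label{sscOdd}

Let $K=SR\otimes\bigwedge^*A^*$ be the Koszul complex of the $u_m$. Grade it by giving $Z_j$ degree $2$ and $A^*$ degree $1$. Each equivariant product $*_d$ is $P$-bilinear. So, together with the wedge product, it defines a chain map $K\otimes K\to K$, and hence a product $*_d$ on $H(K)$.

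\begin{prop}\label{propKoszul}
There is a graded linear isomorphism $\kappa:H^*(X;\C)\to H(K)$, sending $1$ to $1$ and $H_j$ to $Z_j$, which intertwines the products $*_d$ for all $d$ simultaneously.
\end{prop}
\begin{proof}
Let $E=(\C^{r+1}\setminus\{0\})^n$ and $B=E/\TT$. For a $\TT$-variety $V$, write $V_B=(V\times E)/\TT$. In degrees at most $2r$ we have $H^*(X\times E)=H^*(X)$ and $H^*(X_B)=SR$. Everything below is compatible with increasing $r$. For each $d$ we take $r$ so large that all relevant degrees are in this range.

\emph{Step 1: the filtration.} The Leray spectral sequence of the torus bundle $p:X\times E\to X_B$ has $(E_2,\diff_2)=K$. Let $L_q$ be the resulting increasing filtration of $H^*(X)$, indexed by exterior degree. Let $\mathsf W$ and $\mathsf F$ be the weight and Hodge filtrations. By Weber \cite[Sections 2, 3 and 5]{Weber}:
\begin{itemize}
\item the spectral sequence degenerates at $E_3$, so $\gr^LH^*(X)=H(K)$;
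\item $L_qH^k(X)=\mathsf W_{k+q}H^k(X)$;
\item $\gr^{\mathsf W}_{2l}$ has Hodge type $(l,l)$, and the odd weights do not occur.
\end{itemize}
The reason is that the summand $H^{2a}(X_B)\otimes\bigwedge^qA^*$ of $E_2$ has type $(a+q,a+q)$.

\emph{Step 2: the splitting.} It follows that $H^k(X)$ is the direct sum of the subspaces $I^{k,l}=\mathsf F^l\cap\mathsf W_{2l}$, and that $I^{k,l}$ maps isomorphically to $\gr^L_{2l-k}H^k(X)$. This defines $\kappa$. Divisor classes lie in $I^{2,1}$, so $\kappa(H_j)=Z_j$.

Pullback, cup product, cap product with an algebraic cycle, proper pushforward and Poincar\'e duality are morphisms of mixed Hodge structures up to Tate twist \cite{PS}. The product $*_d$ is a composition of these, using the cycle class $\ev_*[\cM_d]^\vir$ on $X\times_YX\times_YX$. Hence
\[
I^{k,l}*_dI^{k',l'}\subset I^{k+k'-2|d|,\;l+l'-|d|}.
\]
The index $q=2l-k$ is additive in this formula. So $\kappa$ identifies $*_d$ with the product that it induces on $\gr^LH^*(X)$. It remains to compute this induced product.

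\emph{Step 3: the induced product.} Represent the pushforward of the equivariant virtual class by an algebraic cycle $\Gamma$, with rational coefficients, on $(X\times_YX\times_YX)_B$. View $\Gamma$ as a closed current on the manifold $(X^3)_B$. Its support is proper over $X_B$ under each of the three projections $p_i$. The formula
\[
\mu(a,b)=p_{3*}(p_1^*a\wedge p_2^*b\wedge\Gamma)
\]
defines a chain map from pairs of smooth forms on $X_B$ to currents on $X_B$. It induces the equivariant product $*_d$.

The pullback of $\Gamma$ to $(X\times_YX\times_YX)\times E$ represents $\ev_*[\cM_d]^\vir\times[E]$. So the same formula, with this pullback in place of $\Gamma$, defines a chain map $\widetilde\mu$ on $X\times E$ which induces the non-equivariant product $*_d$.

Choose connection forms $\theta_m$ on $E$, linear in $m\in A^*$, whose differentials are pulled back from forms on $B$ representing the $u_m$. Write $\theta_I$ for their wedge products. The expressions $\sum_Ip^*a_I\wedge\theta_I$, with the $a_I$ forms on $X_B$, make up a subcomplex of the forms on $X\times E$. The same is true for currents. Locally on $X_B$, each $\theta_m$ becomes closed after subtracting a form pulled back from $X_B$. So the part with $|I|\leq q$ is a fine resolution of $\tau_{\leq q}Rp_*\C$. Both subcomplexes therefore compute $H^*(X\times E)$, and filtering them by $|I|$ gives the Leray spectral sequence.

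The $\theta_m$ are pulled back from $E$. By base change and the projection formula,
\[
\widetilde\mu(p^*a\wedge\theta_I,\ p^*b\wedge\theta_J)=(-1)^{|I|\deg b}\,p^*\mu(a,b)\wedge\theta_I\wedge\theta_J.
\]
Thus $\widetilde\mu$ is a filtered chain map. On $E_2=K$ it induces the equivariant product $*_d$ combined with the wedge product. Passing to $E_3=\gr^LH^*(X)$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMirror}]
By Theorem~\ref{thmConfined} it suffices to treat an arbitrary polarised decomposition. The equivariant isomorphism is the inverse of \eqref{eqSeidel}, and the properties of $W$ are given by Lemma~\ref{lemExact}.

By that lemma, $\cS$ identifies the Koszul algebra of $\diff W$ with the complex $K\Nov$, equipped with the product $\sum_dT^{\lambda\cdot d}*_d$. By Lemma~\ref{lemNak}(a), the homology of the latter is $H(K)\Nov$, with product given by the same formula. Proposition~\ref{propKoszul} identifies this algebra with $QH^*(X;\Lambda_0)$. The resulting isomorphism $\ks$ sends $H_j$ to $\cS^{-1}(Z_j)=W_j$.
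\end{proof}

\section{The proof of Theorem~\ref{Theorem1}}\label{secProof}

\subsection{The Stanley--Reisner ring}

We return to an arbitrary commutative ring $\kk$. For $C\in\cP$, let $P_C=\Sym_\kk(A_C^*\otimes\kk)$. This is the quotient of $P$ by those $m$ which vanish on $C$. Such $m$ act as zero on $SR_C$, so $SR_C$ is a $P_C$-module. The following is a classical shelling argument; compare \cite[Section 5.2]{Fulton}.

\begin{lem}\label{lemShell}
The $P_C$-module $SR_C$ is free, of rank equal to the number of maximal cones of $\Sigma_C$.
\end{lem}
\begin{proof}
Work in the span of $C$. Choose $\xi$ in the interior of $C$ such that the numbers $\phi_\sigma(\xi)$ are distinct. Order the maximal cones $\sigma_1,\dots,\sigma_r$ so that these numbers decrease. For each $i$ write $\xi=\sum_{j\in\sigma_i}\xi_j\nu_j$, and let $J_i$ be the set of $j\in\sigma_i$ with $\xi_j<0$. We claim that a face $\tau$ of $\sigma_i$ lies in no earlier cone if and only if it contains $J_i$.

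Suppose that some $j\in J_i$ is not in $\tau$. The hyperplane through the facet of $\sigma_i$ opposite $\nu_j$ separates $\sigma_i$ from $\xi$. So this facet is not in the boundary of $C$, and it is shared with some $\sigma_l$. By \eqref{eqConvex}, the linear function $\phi_{\sigma_l}-\phi_{\sigma_i}$ is positive on the side containing $\xi$. Hence $l<i$, and $\tau\subset\sigma_l$.

Conversely, suppose that $\tau$ contains $J_i$ and lies in $\sigma_l$. Then $\phi_{\sigma_i}-\phi_{\sigma_l}$ vanishes on $\nu_j$ for $j\in J_i$, and it is non-negative on the other generators of $\sigma_i$. So it is non-negative at $\xi$, and $l\geq i$. This proves the claim.

Let $I_i\subset SR_C$ be the ideal spanned by the monomials supported in none of $\sigma_1,\dots,\sigma_{i-1}$. Then $I_1=SR_C$ and $I_{r+1}=0$. By the claim,
\[
I_i/I_{i+1}\cong\Big(\prod_{j\in J_i}Z_j\Big)\cdot\kk[Z_j:j\in\sigma_i],
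\]
with the remaining variables acting as zero. The $\nu_j$ with $j\in\sigma_i$ form a basis of $A_C$, so this quotient is free of rank one over $P_C$.
\end{proof}

\subsection{The main lemmas}\label{sscMainLemmas}

Let $\alpha$ be as in Theorem~\ref{Theorem1}. Choose $\eps>0$ as in Lemma~\ref{lemGap}, and so small that $\alpha=\sum_j\nu_jz_j$ modulo $T^\eps$.

For $C\in\cP^\cap$, adaptedness says that $\rho_C(\alpha_m)=0$ when $m$ vanishes on $C$. So $m\mapsto\rho_C(\alpha_m)$ makes $\cR_C$ a module over $P_C\Nov$. The same ring acts on $SR_C\Nov$ through the $u_m$. Under our identification of $\cR_C$ with $SR_C\Nov$, these two actions agree modulo $T^\eps$. For $C'\subset C$ in $\cP^\cap$, restriction to $C'$ is linear over $P_C\Nov$ for both actions.

\begin{lem}\label{lemBasis}
For $C\in\cP^\cap$, any basis $e_1,\dots,e_r$ of $SR_C$ over $P_C$ is also a basis of $\cR_C$ over $P_C\Nov$.
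\end{lem}

\begin{lem}\label{lemLift}
There are $P_C\Nov$-linear maps $\Phi_C:\cR_C\to SR_C\Nov$, for $C\in\cP^\cap$, which commute with restriction and equal the identity modulo $T^\eps$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lemBasis}]
The map $P_C^{\oplus r}\Nov\to\cR_C$ defined by the $e_i$ agrees modulo $T^\eps$ with the isomorphism $P_C^{\oplus r}\to SR_C$. Apply Lemma~\ref{lemNak}(b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemLift}]
We use induction on $\dim C$. Let $\mathcal Q$ be the set of $C'\in\cP^\cap$ which are properly contained in $C$. It is closed under intersection, and may be empty. Assume that the $\Phi_{C'}$ have been constructed for $C'\in\mathcal Q$.

Choose a basis $e_1,\dots,e_r$ of $SR_C$ by Lemma~\ref{lemShell}. For each $i$, the elements
\[
\Phi_{C'}(\rho_{C'}e_i)-\rho_{C'}e_i,\qquad C'\in\mathcal Q,
\]
are compatible with restriction and divisible by $T^\eps$. By Lemma~\ref{lemGlue}, they are the restrictions of some $g_i\in T^\eps SR_C\Nov$.

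By Lemma~\ref{lemBasis} there is a unique $P_C\Nov$-linear map $\Phi_C$ with $\Phi_C(e_i)=e_i+g_i$. It is the identity modulo $T^\eps$, because the two module structures agree to that order. For $C'\in\mathcal Q$, the maps $\rho_{C'}\Phi_C$ and $\Phi_{C'}\rho_{C'}$ are both $P_C\Nov$-linear. They agree on the $e_i$, so they are equal.
\end{proof}

\subsection{The proof of Theorem~\ref{Theorem1}}\label{sscProof}

\begin{proof}[Proof of Theorem~\ref{Theorem1}]
The cones of $\cP^\cap$ cover $|\Sigma|$. So Lemma~\ref{lemGlue} assembles the $\Phi_C$ into a $\Lambda_0$-linear map $\Phi:\cR\to SR\Nov$, which is the identity modulo $T^\eps$. It satisfies $\Phi(\alpha_mf)=u_m\Phi(f)$, since this holds after each restriction. By Lemma~\ref{lemNak}(b) it is an isomorphism.

Thus $\Phi$ identifies the Koszul complex of $\alpha$ with $K\Nov$, where $K$ is the Koszul complex of the $u_m$ on $SR$. By Lemma~\ref{lemNak}(a), the $q$th homology is $\Tor_q^P(SR,\kk)\Nov$. For $q=0$ this shows that $\cR/(\alpha)$ is $T$-adically separated, so $(\alpha)$ is closed.

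If $\kk$ is a field, then the direct sum of the groups $\Tor_q^P(SR,\kk)$ is isomorphic to the finite-dimensional vector space $H^*(X;\kk)$ \cite[Theorem 1.2]{Franz06}. This gives the final assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corSemiproj}]
Here $\cP^\cap$ consists of the single full-dimensional cone $|\Sigma|$. Lemmas~\ref{lemShell} and~\ref{lemBasis} show that $\cR$ is free of rank $r$ over $P\Nov$. So $\cR/(\alpha)$ is free of rank $r$ over $\Lambda_0$, and $(\alpha)$ is closed. By \cite[Corollary 4]{Smith}, the Kodaira--Spencer map is an isomorphism onto the quotient by the closure of the Jacobian ideal, and we have just shown that this ideal is closed.
\end{proof}

\section{Further discussion}\label{secFurther}

\subsection{Forms which are not adapted}

We now show that the unrestricted form of Smith's theorem characterises convex support.

\begin{prop}\label{propConverse}
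Let $X$ be confined, with its canonical decomposition polarised by $\omega$, and let $\kk=\C$. Then $\cR/\clos(\sum_j\nu_j\hz_j)$ is free over $\Lambda_0$ for all choices of $\hz_j=z_j$ modulo $\Lambda_+$ if and only if $|\Sigma|$ is convex.
\end{prop}
\begin{proof}
Replacing $A$ by its intersection with the span of the $\nu_j$ changes neither the ring nor the ideal. So assume that the $\nu_j$ span $A_\R$. If $|\Sigma|$ is convex, then by \eqref{eqStratum} it is the only maximal cone of $\cP$. Every $\alpha$ is then adapted, and Theorem~\ref{Theorem1} applies.

For the converse, note that $SR$ is a finitely generated graded $P$-module, since it embeds in the product of the $SR_C$. Let $s$ be its generic rank. Choose $a=\sum_ja_j\nu_j\in A_\C$ outside the closed cone where $SR$ fails to be locally free, and take $\hz_j=z_j-Ta_j$. Apply Theorem~\ref{Theorem1} to the adapted element $\sum_j\nu_jz_j$, and use a finite presentation of $SR$ over $P$. This gives
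\[
\cR\Big/\Big(\sum_j\nu_j\hz_j\Big)\cong SR\otimes_P\Lambda_0,
\]
where $P\to\Lambda_0$ is evaluation at $Ta$.

This module is finitely presented over the valuation ring $\Lambda_0$. It is therefore a finite direct sum of modules $\Lambda_0$ and $\Lambda_0/T^c$, so it is separated and the ideal is closed. Its rank after inverting $T$ is $s$, and its reduction modulo $\Lambda_+$ is $SR\otimes_P\C$. If it is free, then $SR$ is generated by $s$ homogeneous elements, and so is free over $P$.

In that case $SR$ is Cohen--Macaulay of dimension $n$. Hence all maximal cones of $\Sigma$ have dimension $n$, and any two are joined by a chain in which consecutive cones share a facet \cite[Section 5.1]{BH}. The relative interior of a shared facet lies in the interior of $|\Sigma|$. So the interiors of consecutive cones belong to the same stratum. Therefore $\cP$ has only one maximal cone, and $|\Sigma|$ is convex.
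\end{proof}

\subsection{Singular fans and other leading terms}

The definitions of $\cR$ and of adaptedness make sense for any rational fan $\Sigma$. One takes a convex decomposition $\cP$, and a function $\phi$ which is linear on each cone of $\Sigma$ and satisfies \eqref{eqConvex} on each $C\in\cP$. The reduction of $\cR$ modulo $\Lambda_+$ is now the toric face ring $\kk[\Sigma]$. This has basis the $z^\nu$, and two of them multiply to $z^{\nu+\nu'}$ if they lie in a common cone of $\Sigma$, and to zero otherwise.

\begin{prop}
Let $\kk$ be a field and let $\alpha$ be adapted. Suppose that its reduction $\overline\alpha$ makes $\kk[\Sigma]$ a finitely generated $P$-module. Then there is a $\Lambda_0$-linear isomorphism $\cR\to\kk[\Sigma]\Nov$ carrying each $\alpha_m$ to $\overline\alpha_m$. The ideal $(\alpha)$ is closed, and every $\Jac_q(\alpha)$ is free of finite rank over $\Lambda_0$.
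\end{prop}
\begin{proof}
Lemma~\ref{lemGap} still holds, with the $\nu_j$ in its proof replaced by finite generating sets of the monoids $\tau\cap A$ for $\tau\in\Sigma_C$. It remains to replace Lemma~\ref{lemShell}, for $C\in\cP^\cap$.

The functions satisfying \eqref{eqConvex} on $C$ are cut out by rational linear equations and strict inequalities. So there is one, $\psi$, which is integral on $C\cap A$. The ring of the normal monoid
\[
\{(h,\nu)\in\Z\times(C\cap A):h\geq\psi(\nu)\}
\]
is Cohen--Macaulay by Hochster's theorem \cite[Theorem 6.3.5]{BH}. Its quotient by the monomial $(1,0)$ is $\kk[\Sigma_C]$. The latter is therefore Cohen--Macaulay, with all components of dimension $\dim C$. It is finite over the polynomial ring $P_C$, which has the same dimension. Hence it is projective over $P_C$, and so free by the Quillen--Suslin theorem.

The arguments of Sections~\ref{sscMainLemmas} and~\ref{sscProof} now apply with $\overline\alpha_m$ in place of $u_m$. The groups $\Tor_q^P(\kk[\Sigma],\kk)$ are finite-dimensional by hypothesis, which gives finiteness of the ranks.
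\end{proof}

For example, the hypothesis holds if $\kk$ has characteristic zero, $\Sigma$ is simplicial, and $\overline\alpha=\sum_jb_j\nu_jz^{\nu_j}$ with all $b_j\neq0$. Indeed, on each cone the components of $\overline\alpha$ span the same space as the monomials of its rays. This covers the leading terms which arise from toric orbifolds and from $B$-fields.

\subsection{Coefficients}

Theorem~\ref{Theorem1} holds over every ground ring, but we have proved Theorem~\ref{thmMirror} only over $\C$. Some restriction is necessary, as an example of Franz \cite[Example 1.1]{Franz21} shows. The toric surface $(\C^2\setminus\{0\})/\{\pm1\}$ contains no complete curves, so it is confined and its quantum product is the cup product. It is homotopy equivalent to $\R\PP^3$, so over $\mathbb F_2$ it has a class of degree one with non-zero square. In a Koszul algebra over a commutative ring, every odd element squares to zero. Hence in characteristic two there is no parity-preserving ring isomorphism from its quantum cohomology to any $\Jac_*(\alpha)$.

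\end{document}
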